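\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title{\sffamily A Sharp Threshold for Determining the Cointegration Rank
of Large Dimensional Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cointegration rank $r$ of a $p$-dimensional time series is to be found
from $n$ observations when $p/n\to y$ and $r/p\to\rho\in(0,1)$, without
sparsity assumptions. The equilibrium errors and the common trends form two
Gaussian blocks, each with its own scalar spectral density, and the
dependence between the blocks is unrestricted. The exact critical ratio
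$y_*$ for this problem is given by an explicit formula. For $y<y_*$, the rank
is recovered with probability tending to one by counting the negative
eigenvalues of weighted sample covariance matrices. For $y>y_*$, no procedure
invariant under linear changes of variables does better than guessing among
any fixed number of consecutive ranks. For white noise errors and random walk
trends, seven observations per variable suffice for every $\rho$. The result
follows from a dichotomy: away from a critical boundary, two Gaussian
subspaces of proportional dimensions are either separated by a fixed
quadratic form or can be coupled so as to intersect.
\end{abstract}

\section{Introduction}
A basic task in the analysis of nonstationary multivariate time series is to
count the linear combinations of the variables that are stationary. This
number $r$ is the cointegration rank \cite{EG}. When the dimension $p$ is
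fixed and the sample size $n$ is large, it is usually found from the
canonical correlations between levels and differences \cite{Joh}, or from
other generalized eigenvalues \cite{Bie,Bre}.

When $p$ is proportional to $n$, the behavior of the canonical correlations
is described in \cite{OW,BG1,BG2} for ranks that are bounded or small compared
with $p$. Onatski and Wang \cite[Section~5 of the preprint]{OW} single out the
case of a rank proportional to $p$ and $n$ as open. For unrestricted ranks,
Zhang, Robinson, and Yao \cite{ZRY} give a consistent estimator under mild
distributional assumptions, but their theorem requires $p=o(n^{1/2})$ and
trends that are independent of, or weakly correlated with, the equilibrium
errors.

This paper treats the regime in which $r$, $p-r$, and $n$ all have the same
order. For Gaussian blocks with arbitrary mutual dependence, we show that the
rank can be recovered exactly, and we find the best possible constant in the
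relation between $n$ and $p$. Recovery uses a matrix $F$ for which the
spectrum of $XFX^\top$, where $X$ is the data matrix, splits at the origin
into $r$ positive and $p-r$ negative eigenvalues. The larger part of the work
is the converse: beyond the ratio at which this splitting can be guaranteed,
different ranks can produce the same row space of $X$.

Section~2 contains the results on random subspaces, and Section~3 applies
them to cointegration. Numerical values are listed in Section~4, and the scope
of the results is discussed in Section~5. The proofs are collected in
Section~6.

\section{Large Dimensional Gaussian Subspaces}
The relation $M\succ0$ means that $M$ is positive definite. A standard
Gaussian matrix or vector has i.i.d.\ $N(0,1)$ entries. A \emph{Gaussian
subspace} of $\RR^n$ with dimension $k$ and covariance $\Sigma\succ0$ is the
span of $k$ i.i.d.\ $N(0,\Sigma)$ vectors. It is called \emph{uniform} if
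$\Sigma=I$. A coupling is a joint law with prescribed marginals. We begin with
two known results.

\head{Theorem 1} \cite{Gor}.
Let $K$ be a nonempty compact subset of the unit sphere of $\RR^n$, and let
$G\in\RR^{N\times n}$, $\xi\in\RR^N$, and $\zeta\in\RR^n$ be standard
Gaussian. Then
\[
\EE\min_{v\in K}|Gv|\geq\EE|\xi|-\EE\max_{v\in K}\langle\zeta,v\rangle .
\]

\head{Theorem 2} \cite{MP,SB}.
Let $G$ be $k\times n$ standard Gaussian, with $k/n\to y>0$. Let $B$ be a
deterministic diagonal matrix whose entries take the real values
$f_1,\dots,f_J$ with limiting frequencies $\pi_1,\dots,\pi_J$. The empirical
spectral distribution of $GBG^\top/n$ converges weakly, in probability, to a
nonrandom law $\mu$, and $S(z)=\int(x-z)^{-1}d\mu(x)$ satisfies
\begin{equation}\label{mp}
z=-\frac1{S(z)}+\sum_{j=1}^J\frac{\pi_jf_j}{1+yf_jS(z)},\qquad \Im z>0 .
\end{equation}

For a symmetric $n\times n$ matrix $F$, set
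\begin{equation}\label{cap}
c(F,\Sigma)=n-\tr\big(\Sigma^{-1}(\Sigma^{-1}+F)^{-1}\big)
\quad\text{if }\ \Sigma^{-1}+F\succ0,
\end{equation}
and $c(F,\Sigma)=-\infty$ otherwise. By the following consequence of
Theorem~1, $F$ is positive on Gaussian subspaces of dimension up to about
$c(F,\Sigma)$.

\head{Proposition 1.}
Let $G$ have $k$ i.i.d.\ $N(0,\Sigma)$ rows. If $t\geq0$ and
$c(F,\Sigma)\geq k+1+t$, then $GFG^\top\succ0$ with probability at least
$1-e^{-t^2/(8n)}$.

\medskip
Now consider two sequences of $n\times n$ covariances $\Sigma_1,\Sigma_2\succ0$
and dimensions $k_1,k_2$ with $k_l/n\to y_l\in(0,1)$. Assume that the
eigenvalues $d_1,\dots,d_n$ of $D=\Sigma_1^{1/2}\Sigma_2^{-1}\Sigma_1^{1/2}$
are uniformly bounded, and that their empirical distribution converges to a
law $H$ with no mass at $0$. Define
\begin{equation}\label{gamma}
\Gamma=\Gamma(H,y_1,y_2)=\sup_{u>0}\gamma(u),\qquad
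\gamma(u)=\min_{(a,b)\neq0}\
\frac{1}{y_1ua^2+y_2b^2}\int\frac{u(b-a\sqrt x)^2}{u+x}\,dH(x).
\end{equation}
Thus $\gamma(u)$ is the smaller root of the quadratic equation
\begin{equation}\label{quad}
(1-\alpha-\gamma y_1)(\alpha-\gamma y_2)=\beta^2,\qquad
\alpha=\int\frac{u\,dH(x)}{u+x},\quad
\beta=\int\frac{\sqrt{ux}\,dH(x)}{u+x}.
\end{equation}
For $u,\tau>0$, introduce the bounded functions
\begin{equation}\label{psi}
\psi_1(x)=\frac{u+\tau\sqrt x}{u+x},\qquad
\psi_2(x)=\frac{\sqrt x}{\tau}\,\psi_1(x)\qquad(x\geq0)
\end{equation}
and the matrix
\begin{equation}\label{F}
F=u\,\Sigma_1^{-1/2}\big(\psi_1(D)^{-1}-I\big)\Sigma_1^{-1/2}.
\end{equation}
Direct substitution gives $x-u(1/\psi_1(x)-1)=x/\psi_2(x)$ for $x>0$. Hence
\begin{equation}\label{both}
\Sigma_1^{-1}+F/u=\Sigma_1^{-1/2}\psi_1(D)^{-1}\Sigma_1^{-1/2},\qquad
\Sigma_2^{-1}-F=\Sigma_1^{-1/2}D\psi_2(D)^{-1}\Sigma_1^{-1/2},
\end{equation}
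and therefore
\begin{equation}\label{caps}
c(F/u,\Sigma_1)=n-\tr\psi_1(D),\qquad c(-F,\Sigma_2)=n-\tr\psi_2(D).
\end{equation}

\head{Proposition 2.}
The supremum in (\ref{gamma}) is attained, and there exist $u,\tau>0$ such
that
\begin{equation}\label{ident}
\int\psi_l\,dH=\int\psi_l^2\,dH=1-\Gamma y_l,\qquad l=1,2 .
\end{equation}

\head{Theorem 3.}
For $l=1,2$, let $V_l$ be a Gaussian subspace with dimension $k_l$ and
covariance $\Sigma_l$.
\begin{enumerate}
\item If $\Gamma>1$, take $u,\tau$ from Proposition~2. With probability
tending to one, under any coupling, the form (\ref{F}) is positive definite on
$V_1$ and negative definite on $V_2$. In particular, $V_1\cap V_2=\{0\}$.
\item If $\Gamma<1$, then for every fixed integer $q\geq1$ there are couplings
under which $\PP\{\dim(V_1\cap V_2)\geq q\}\to1$.
\end{enumerate}

Part (ii) is obtained by placing, inside a uniform subspace, random vectors
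that have a prescribed anisotropic Gaussian law on $\RR^n$. Related work
concerns the fixed sets met by a uniform subspace \cite{Gor,Sto} and the
possible empirical distributions of the coordinates of its vectors
\cite{BKN,MZ}. Here the entire law of the vector has to be matched, because
the same vector must belong to two subspaces.

\section{Application to Cointegration}
\subsection{The Model and Assumptions}
By a spectral density we mean an even, continuous, strictly positive function
on $[-\pi,\pi]$. Let $T_n(g)$ be the $n\times n$ Toeplitz matrix with entries
$(2\pi)^{-1}\int e^{i(s-t)\omega}g(\omega)\,d\omega$, and let $\Delta$ be the
differencing matrix, $(\Delta z)_t=z_t-z_{t-1}$ with $z_0=0$. The covariances
of a stationary series and of an integrated series are
\begin{equation}
\Sigma_1(g)=T_n(g),\qquad
\Sigma_2(h)=\Delta^{-1}T_n(h)(\Delta^{-1})^\top .
\end{equation}
Fix two nonempty sets $\mathcal G,\mathcal H$ of spectral densities, compact
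in the supremum norm. The observations are the columns of the $p\times n$
matrix
\begin{equation}\label{model}
X=A\begin{bmatrix}Y\\ Z\end{bmatrix},
\end{equation}
where $A$ is an unknown invertible matrix. The $r$ rows of $Y$, the
equilibrium errors, are i.i.d.\ $N(0,\Sigma_1(g))$ for some unknown
$g\in\mathcal G$. The $m=p-r$ rows of $Z$, the common trends, are i.i.d.\
$N(0,\Sigma_2(h))$ for some unknown $h\in\mathcal H$. Contemporaneous
correlation within a block is absorbed by $A$. Nothing is assumed about the
dependence between $Y$ and $Z$, so that every form of endogeneity is allowed.
Let $\mathcal P_n(r)$ be the set of resulting laws of $X$.

An estimator is \emph{invariant} if it is unchanged when $X$ is replaced by
$BX$ with $B$ invertible, that is, if it depends only on the row space of $X$.
Procedures based on canonical correlations are invariant. We assume that
\begin{equation}\label{regime}
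p/n\to y\in(0,1),\qquad r/p\to\rho\in(0,1).
\end{equation}

\subsection{General Analysis}
The eigenvalues of $D$ are now those of $\Delta^\top T_n(h)^{-1}\Delta T_n(g)$,
and they are at most $4\max g/\min h$. By the Szeg\H{o} theorem for products
and inverses of Toeplitz matrices \cite{Gray}, their empirical distribution
converges to the law $H_{g,h}$ of
\begin{equation}\label{d}
|1-e^{i\omega}|^2\,g(\omega)/h(\omega),\qquad
\omega\ \text{uniform on }[-\pi,\pi].
\end{equation}
(The case of trigonometric polynomials implies the general case, since $T_n$
preserves order.) This law has no mass at $0$. The critical ratio is
\begin{equation}\label{ystar}
y_*=\inf_{g\in\mathcal G,\ h\in\mathcal H}\Gamma(H_{g,h},\rho,1-\rho).
\end{equation}

To construct the estimator, enumerate once and for all the quadruples
$(g',h',u,\tau)$, where $g',h'$ are strictly positive cosine polynomials with
rational coefficients and $u,\tau$ are positive rationals. Each quadruple
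gives a matrix (\ref{F}) built from $\Sigma_1(g')$ and $\Sigma_2(h')$. Let
$\mathcal F_n$ consist of the matrices given by the first $n$ quadruples, and
let $\nu(F)$ be the number of negative eigenvalues of $XFX^\top$. Set
\begin{equation}\label{est}
\widehat m=\max_{h\in\mathcal H}\ \min\big\{\nu(F):\ F\in\mathcal F_n,\
\nu(F)+n^{3/4}\leq c(-F,\Sigma_2(h))\big\},\qquad
\widehat r=p-\widehat m,
\end{equation}
where the minimum of the empty set is $p$. The reasoning behind (\ref{est}) is
that each trend forces a negative eigenvalue, up to about $c(-F,\Sigma_2(h))$
of them. A count that stops short of this level is therefore an upper bound on
$m$. The estimator is invariant by Sylvester's law of inertia, and it uses
neither $\rho$ nor $\mathcal G$.

\head{Theorem 4.}
\begin{enumerate}
\item For all $n\geq3$, $p$, and $r$, and for any random matrix $Y$ in
(\ref{model}), Gaussian or not,
\[
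\PP\{\widehat r>r\}\leq n\exp\big(-(n^{3/4}-2)^2/(8n)\big).
\]
\item If (\ref{regime}) holds with $y<y_*$, then
$\inf_{\PP\in\mathcal P_n(r)}\PP\{\widehat r=r\}\to1$.
\item If (\ref{regime}) holds with $y>y_*$, then for every fixed $q\geq1$ and
every sequence of invariant estimators $\widetilde r$,
\[
\limsup_{n\to\infty}\ \min_{0\leq i\leq q}\ \inf_{\PP\in\mathcal P_n(r+i)}
\PP\{\widetilde r=r+i\}\leq\frac1{q+1}.
\]
\end{enumerate}

Since $q$ is arbitrary, the worst case probability of success drops from one
to zero at $y_*$. Part (iii) holds even when $\mathcal G$ and $\mathcal H$
are singletons. Thus knowledge of the spectral density of the errors would not
improve on (\ref{est}).

Part (i) applies to every Gaussian autoregression
$X_t-X_{t-1}=\Pi X_{t-1}+\varepsilon_t$ with $X_0=0$, innovation covariance
$\Omega\succ0$, and $\Pi$ of rank $r$, provided that $1\in\mathcal H$. Indeed,
if $C$ is $m\times p$ with $C\Pi=0$ and $C\Omega C^\top=I$, then the rows of
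$Z=CX$ are independent random walks.

\subsection{Specific Cases}
The first case is that of white noise errors and random walk trends.

\head{Proposition 3.}
If $\mathcal G=\mathcal H=\{1\}$, then $y_*$ is the maximum over $s\in(0,1)$
of the smaller root $y$ of
\begin{equation}\label{white}
(1-s-\rho y)\big(s-(1-\rho)y\big)
=\left(\frac{2s}{\pi}\log\frac{1+\sqrt{1-s^2}}{s}\right)^2 .
\end{equation}
Moreover, $y_*>1/7$ for every $\rho\in(0,1)$.

\medskip
Next, there is a ceiling on the number of trends that can be counted,
regardless of the rank.

\head{Proposition 4.}
For every $g\in\mathcal G$ and $h\in\mathcal H$,
\begin{equation}\label{ceil}
(1-\rho)\,y_*\leq1-\frac{\big(\int\sqrt x\,dH_{g,h}\big)^2}{\int x\,dH_{g,h}} .
\end{equation}
For $g=h=1$, the right-hand side is $1-8/\pi^2$. For $h=1$ and autoregressive
errors $g(\omega)=|1-\phi e^{i\omega}|^{-2}$ with $0<\phi<1$, it is
\[
1-\frac{4(\arccos\vartheta)^2}{\pi^2(1-\vartheta)},\qquad
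\vartheta=\frac{1-\phi}{1+\phi}.
\]

With white noise errors, exact recovery is therefore impossible once the
limit of $m/n$ exceeds $0.19$. As $\phi\uparrow1$, the ceiling is asymptotic to
$(2/\pi-1/2)(1-\phi)$, which shows the cost of slow mean reversion.

\section{Numerical Results}
Table~1 evaluates (\ref{white}) at selected values of $s$. No simulation is
involved. Each root is rounded down and is a lower bound on $y_*$. The last
row gives a number of observations per variable that is asymptotically
sufficient.

\begin{center}
{\bfseries Table 1. White Noise Errors and Random Walk Trends.}\\[2mm]
\begin{tabular}{|c||c|c|c|c|c|}\hline
$\rho$ & 0.1 & 0.3 & 0.5 & 0.7 & 0.9\\ \hline\hline
$s$ & 0.6 & 0.5 & 0.35 & 0.2 & 0.1\\
root $y$ & 0.157 & 0.159 & 0.180 & 0.224 & 0.364\\
$n/p$ & 6.4 & 6.3 & 5.6 & 4.5 & 2.8\\ \hline
\end{tabular}
\end{center}

\section{Conclusion}
A cointegration rank proportional to the dimension can be determined exactly
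from a number of observations proportional to the dimension. For the model
(\ref{model}) and invariant procedures, (\ref{ystar}) is the optimal ratio,
and eigenvalue signs attain it.

The laws constructed for Theorem~4(iii) have exactly the required Gaussian
marginals, but they need not be jointly Gaussian or causal. In a smaller
model, such as one with independent blocks, Theorem~4(ii) still applies, but
we do not claim that $y_*$ remains optimal. We have not treated the critical
case $y=y_*$, non-Gaussian trends, deterministic terms, or unequal spectral
densities within a block. The family $\mathcal F_n$ and the margin $n^{3/4}$
are chosen for the asymptotic analysis and are not tuned for small samples.

\section{Appendix: Proofs}

\head{Proof of Proposition 1.}
Replacing $F$ by $\Sigma^{1/2}F\Sigma^{1/2}$, we may assume that $\Sigma=I$.
Put $B=I+F\succ0$ and $K=\{v:|v|=1,\ v^\top Fv\leq0\}$, which we may take to
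be nonempty. For $v\in K$ we have $|B^{1/2}v|\leq1$, so that
\[
\EE\max_{v\in K}\langle\zeta,v\rangle\leq\EE|B^{-1/2}\zeta|
\leq(\tr B^{-1})^{1/2}\leq\sqrt{n-k-1-t}.
\]
The row space of $G$ is distributed as the kernel of an $(n-k)\times n$
standard Gaussian matrix $G'$. Since $\EE|\xi|\geq\sqrt{N-1}$ in $\RR^N$,
Theorem~1 gives
\[
\EE\min_{v\in K}|G'v|\geq\sqrt{n-k-1}-\sqrt{n-k-1-t}\geq t/(2\sqrt n).
\]
The minimum is a $1$-Lipschitz function of $G'$. By Gaussian concentration, it
vanishes with probability at most $e^{-t^2/(8n)}$. When the row space misses
$K$ and $G$ has full rank, $GFG^\top\succ0$.

\head{Proof of Proposition 2.}
The integral in (\ref{gamma}) is a quadratic form in $(a,b)$ with a strictly
negative off-diagonal coefficient. Hence $\gamma(u)$ is a simple generalized
eigenvalue, it is smooth in $u$, and it has a minimizer with $a,b>0$. Also
$0\leq\gamma(u)\leq\min\{\alpha/y_2,(1-\alpha)/y_1\}$, which tends to $0$ as
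$u\to0$ and as $u\to\infty$. So $\gamma$ has a maximizer $u$. Let $(a,b)$ be
the corresponding minimizer and put $\tau=b/a$. The function
\[
(a,b,u)\mapsto\int\frac{u(b-a\sqrt x)^2}{u+x}\,dH(x)-\Gamma(y_1ua^2+y_2b^2)
\]
vanishes at this point, and so do its three partial derivatives. Observe that
\[
a(\psi_1-1)=\frac{\sqrt x\,(b-a\sqrt x)}{u+x},\qquad
b(\psi_2-1)=-\frac{u\,(b-a\sqrt x)}{u+x}.
\]
The derivatives in $a$ and $b$ give $\int(\psi_l-1)\,dH=-\Gamma y_l$ for
$l=1,2$. The derivative in $u$ gives $\int(\psi_1-1)^2dH=\Gamma y_1$. The
integrand above equals $ua^2(\psi_1-1)^2+b^2(\psi_2-1)^2$, so the vanishing of
the function gives $\int(\psi_2-1)^2dH=\Gamma y_2$. These four identities
imply (\ref{ident}).

\medskip
Five lemmas prepare the proof of Theorem~3. The first uses the standard
technique of examining (\ref{mp}) on the real axis outside the support
\cite{MP,SC}. In Lemmas~1 and~3, we assume that $y\in(0,1)$,
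$\pi_j,\sigma_j>0$, $\sum_j\pi_j=1$, and
\begin{equation}\label{feas}
\Big(\sum_j\pi_j\sqrt{\sigma_j}\Big)^2>(1-y)\sum_j\pi_j\sigma_j .
\end{equation}

\head{Lemma 1.}
If $(f_1,\dots,f_J)\neq0$ and $\sum_j\pi_j\sigma_jf_j\leq0$, then the law
$\mu$ of Theorem~2 gives positive mass to $(-\infty,0)$.

\head{Proof.}
Suppose not. Then $\lambda(t)=yS(-t)$ is positive and continuous for $t>0$,
and it tends to $0$ as $t\to\infty$. Let $z\to-t$ in (\ref{mp}). The sum stays
bounded, and its poles cannot cancel because their residues are positive.
Hence $1+f_j\lambda(t)$ never vanishes, and so it is positive for all $j$ and
$t$. Multiplying (\ref{mp}) by $\lambda=\lambda(t)$ gives
\[
\sum_j\frac{\pi_j}{1+f_j\lambda}=1-y+t\lambda .
\]
By the Cauchy--Schwarz inequality,
\[
\Big(\sum_j\pi_j\sqrt{\sigma_j}\Big)^2
\leq(1-y+t\lambda)\sum_j\pi_j\sigma_j(1+f_j\lambda)
\leq(1-y+t\lambda)\sum_j\pi_j\sigma_j .
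\]
Some $f_j$ is negative, so $\lambda<1/|f_j|$. Letting $t\downarrow0$
contradicts (\ref{feas}).

\medskip
Results like the next lemma are known \cite{IL,LL}. We include a short proof of
the version needed here.

\head{Lemma 2.}
Let $Q_1,\dots,Q_N$ be quadratic forms on a Euclidean space. If every linear
combination whose coefficients are not all zero has more than $N(N+1)^2$
negative eigenvalues, then the forms have a common zero $x\neq0$.

\head{Proof.}
Write $Q=(Q_1,\dots,Q_N)$. On a subspace $L$ of codimension at most
$N(N+1)^2$, every such combination takes a negative value. By separation and
Carath\'eodory's theorem, $L$ contains a set $C$ of at most $N+1$ unit vectors
with $0\in\operatorname{conv}Q(C)$. Choose such sets $C_0,\dots,C_N$
successively, each orthogonal to the earlier ones for the inner product and
for all the forms. This imposes at most $N(N+1)^2$ linear conditions at each
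stage.

The colorful Carath\'eodory theorem \cite{Bar} states that if $N+1$ subsets of
$\RR^N$ each have $0$ in their convex hull, then so does some selection of one
point from each. Thus $\sum_it_iQ(x_i)=0$ for some $x_i\in C_i$ and $t_i\geq0$
with $\sum_it_i=1$. The vector $x=\sum_i\sqrt{t_i}\,x_i$ has norm one and
satisfies $Q(x)=0$.

\head{Lemma 3.}
Let $I_1,\dots,I_J$ partition $\{1,\dots,n\}$, with $|I_j|/n\to\pi_j$. Fix
$q$, and let $v_1,\dots,v_q$ be independent centered Gaussian vectors with
independent coordinates, of variance $\sigma_j$ on $I_j$. If $k/n\to y$, then
$(v_1,\dots,v_q)$ can be coupled with a uniform $k$-dimensional subspace $V$
so that $\PP\{v_1,\dots,v_q\in V\}\to1$.

\head{Proof.}
Let $U$ be the $q\times n$ matrix with rows $v_i$, and let $G$ be an
independent $k\times n$ standard Gaussian matrix. Write $U_j,G_j$ for their
columns in $I_j$. Let $\mathcal E$ be the space of $J$-tuples of symmetric
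$q\times q$ matrices, with the Frobenius inner product. Define elements of
$\mathcal E$ by
\[
W=(U_jU_j^\top/n)_j,\qquad Q(x)=(xG_jG_j^\top x^\top/n)_j
\quad(x\in\RR^{q\times k}).
\]
In probability, $W\to W^0=(\pi_j\sigma_jI_q)_j$.

Fix a unit $\Phi\in\mathcal E$ orthogonal to $W^0$. The matrix
$M=\sum_j\pi_j\sigma_j\Phi_j$ has trace zero. There is a unit $e\in\RR^q$ with
$e^\top Me\leq0$ for which the numbers $f_j=e^\top\Phi_je$ are not all zero.
Indeed, if $M\neq0$ we can arrange $e^\top Me<0$, and if $M=0$ we use a
nonzero $\Phi_j$. On matrices $x=ea^\top$, with $a\in\RR^k$,
\[
\langle\Phi,Q(x)\rangle=a^\top\Big(\frac1n\sum_jf_jG_jG_j^\top\Big)a .
\]
By Theorem~2 and Lemma~1, there is $\delta_\Phi>0$ such that, with probability
tending to one, $\langle\Phi,Q(x)\rangle\leq-\delta_\Phi|x|^2$ on a subspace of
dimension at least $\delta_\Phi n$.

With probability tending to one, we also have $\|G\|^2\leq5n$, and then
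$|Q(x)|\leq5|x|^2$. So $\langle\Phi',Q(\cdot)\rangle$ is negative definite on
the same subspace whenever $|\Phi'-\Phi|<\delta_\Phi/5$. Finitely many of
these open balls cover the unit sphere of $(W^0)^\perp$. With probability
tending to one, they also cover the unit sphere of $W^\perp$.

On the intersection of these events, and for large $n$, Lemma~2 applies to the
forms given by a basis of $W^\perp$. It yields $x\neq0$ with $Q(x)=\lambda W$.
Since $G$ has full rank, taking traces shows that $\lambda>0$, and we rescale
$x$ so that $\lambda=1$. Then $xG_j$ and $U_j$ have the same Gram matrix for
each $j$. Hence $xGR=U$ for some $R$ in the group $\mathcal O$ of block
diagonal orthogonal matrices with blocks $I_j$. Choose $R$ measurably, and put
$R=I$ off this event.

Finally, let $O$ be Haar distributed on $\mathcal O$ and independent of
$(G,U)$. Then $UO$ has the law of $U$. Moreover, $RO$ is Haar distributed and
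independent of $G$, so $GRO$ is standard Gaussian. The row space of $GRO$ and
the rows of $UO$ give the coupling.

\medskip
The next lemma removes the restriction to piecewise constant variances. It
rests on the usual second moment computation for a spiked covariance matrix;
see, e.g., \cite{CM}.

\head{Lemma 4.}
Let $k\leq n$, let $\varepsilon\sqrt{n/k}\leq1/2$, and let
$w\sim N(0,\diag(1+t_i))$, where $0\leq t_i\leq\varepsilon$. Then $w$ can be
coupled with a $k\times n$ standard Gaussian matrix whose row space contains
$w$ with probability at least $1-\varepsilon\sqrt{n/k}$.

\head{Proof.}
Draw $\theta$ uniformly from $\{\pm k^{-1/2}\}^k$. Given $\theta$, let $G'$
have independent columns $N(0,I+t_i\theta\theta^\top)$. Then $\theta^\top G'$
has the law of $w$. Let $\chi^2$ be the chi-square divergence of the law of
$G'$ from the standard Gaussian law, and let $\theta'$ be an independent copy
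of $\theta$. Gaussian integration gives
\[
1+\chi^2=\EE\prod_{i=1}^n\big(1-t_i^2\langle\theta,\theta'\rangle^2\big)^{-1/2}
\leq\EE\,e^{\varepsilon^2n\langle\theta,\theta'\rangle^2}
\leq(1-2\varepsilon^2n/k)^{-1/2}\leq1+2\varepsilon^2n/k .
\]
Here we used that $(1-x)^{-1/2}\leq1+x$ on $[0,1/2]$, and that the even moments
of $\langle\theta,\theta'\rangle$ are at most those of $N(0,1/k)$. The total
variation distance is at most $\sqrt{\chi^2}/2\leq\varepsilon\sqrt{n/k}$. A
maximal coupling of $G'$ with a standard Gaussian matrix completes the proof.

\head{Lemma 5.}
Let $I_1,\dots,I_J$ be disjoint subsets of $\{1,\dots,n\}$, with
$|I_j|/n\to\pi_j>0$, and let $k/n\to y\in(0,1)$. Fix $q$ and positive numbers
$\sigma_j,\eta,\kappa,\varepsilon$ such that $\varepsilon<\sqrt\kappa/2$ and
\begin{equation}\label{feas2}
\Big(\sum_j\pi_j\sqrt{\sigma_j}\Big)^2>(1-y+q\kappa)\sum_j\pi_j\sigma_j .
\end{equation}
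Let $v_1,\dots,v_q$ be i.i.d.\ $N(0,\diag(s_i))$, where
$0\leq s_i-\sigma_j-\eta\leq\varepsilon\eta$ for $i\in I_j$, and $s_i=0$
outside $I=\bigcup_jI_j$. Then $(v_1,\dots,v_q)$ can be coupled with a uniform
$k$-dimensional subspace $V$ so that
\[
\liminf_{n\to\infty}\PP\{v_1,\dots,v_q\in V\}\geq1-q\varepsilon/\sqrt\kappa .
\]

\head{Proof.}
Put $\bar\pi=\sum_j\pi_j$. By (\ref{feas2}) and the Cauchy--Schwarz
inequality, $\bar\pi>1-y+q\kappa$. For large $n$, the intersection
$V\cap\RR^I$ is thus a uniform subspace of $\RR^I$ with dimension
$k'=k-n+|I|$. It suffices to couple the vectors with this intersection, and
then to draw $V$ from its conditional law.

Represent the intersection as the sum of $q+1$ independent uniform subspaces
of $\RR^I$: one of dimension $k'-q\lceil\kappa n\rceil$ and $q$ of dimension
$\lceil\kappa n\rceil$. The first has limiting relative dimension
$y'=1-(1-y+q\kappa)/\bar\pi\in(0,1)$. Condition (\ref{feas2}) is exactly
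(\ref{feas}) for $y'$ and the frequencies $\pi_j/\bar\pi$. By Lemma~3, the
first subspace can be made to contain, with probability tending to one,
independent Gaussian vectors $v_1^0,\dots,v_q^0$ with variances $\sigma_j$ on
$I_j$.

Apply Lemma~4 independently to each of the other $q$ subspaces, with
$t_i=(s_i-\sigma_j-\eta)/\eta$ for $i\in I_j$. This gives vectors
$w_1,\dots,w_q$, each lying in its subspace except with probability at most
$\varepsilon/\sqrt\kappa$. The vectors $v_a^0+\sqrt\eta\,w_a$, $1\leq a\leq q$,
have the required joint law.

\head{Proof of Theorem 3.}
(i) By (\ref{caps}) and (\ref{ident}), $c(F/u,\Sigma_1)/n\to\Gamma y_1>y_1$
and $c(-F,\Sigma_2)/n\to\Gamma y_2>y_2$. Apply Proposition~1 twice and take a
union bound.

(ii) After a linear change of coordinates, $\Sigma_1=I$ and $\Sigma_2=D^{-1}$
with $D=\diag(d_i)$. Take $u,\tau$ from Proposition~2. Since $\Gamma<1$,
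(\ref{ident}) gives
\[
\Big(\int\psi_l\,dH\Big)^2=(1-\Gamma y_l)\int\psi_l^2\,dH
>(1-y_l)\int\psi_l^2\,dH,\qquad l=1,2 .
\]
Let $L>\sup_{n,i}d_i$. As $H$ has no mass at $0$, we can choose $\kappa>0$,
then $\delta>0$ that is not an atom of $H$, and then $\eta>0$, so that the
functions $\varphi_l=\psi_l^2-\eta$ are positive on $[\delta,L]$ and
\begin{equation}\label{trunc}
\Big(\int_\delta^L\sqrt{\varphi_l}\,dH\Big)^2
>(1-y_l+q\kappa)\int_\delta^L\varphi_l\,dH,\qquad l=1,2 .
\end{equation}
Given $\varepsilon>0$, divide $[\delta,L]$ into finitely many intervals whose
endpoints are not atoms of $H$ and on which both $\varphi_l$ oscillate by at
most $\varepsilon\eta$. Keep the intervals of positive mass. For the $j$-th of
them, let $\pi_j$ be its mass, $I_j$ the set of indices $i$ with $d_i$ in it,
and $\sigma_{l,j}$ the infimum of $\varphi_l$ on it. For small $\varepsilon$,
(\ref{trunc}) implies (\ref{feas2}) for $y_l$ and $(\sigma_{l,j})_j$.

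Let $v_1,\dots,v_q$ be i.i.d.\ centered Gaussian vectors with independent
coordinates, of variance $\psi_1(d_i)^2$ on $\bigcup_jI_j$ and $0$ elsewhere.
By (\ref{psi}), the vectors $D^{1/2}v_a/\tau$ have variances $\psi_2(d_i)^2$ on
the same set. Both $V_1$ and $D^{1/2}V_2$ are uniform. Lemma~5 therefore
couples $(v_1,\dots,v_q)$ with $V_1$, and also with $V_2$. Join these couplings
by drawing $V_1$ and $V_2$ conditionally independently given the vectors. The
vectors are almost surely linearly independent for large $n$, so
\[
\liminf_{n\to\infty}\PP\{\dim(V_1\cap V_2)\geq q\}
\geq1-2q\varepsilon/\sqrt\kappa .
\]
Since $\kappa$ does not depend on $\varepsilon$, it remains to let
$\varepsilon\to0$ slowly enough with $n$.

\head{Proof of Theorem 4.}
By invariance, we may take $A=I$.

(i) Let $h$ be the true density. For each $F\in\mathcal F_n$ with
$c_F=c(-F,\Sigma_2(h))\geq n^{3/4}$, put
$k_F=\min\{m,\lfloor c_F-n^{3/4}\rfloor+1\}$. Apply Proposition~1 to the first
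$k_F$ rows of $Z$, with $t=n^{3/4}-2$. Outside an event of at most the stated
probability, $XFX^\top$ has a negative definite principal block of order $k_F$
for every such $F$, so that $\nu(F)\geq k_F$. If also
$\nu(F)+n^{3/4}\leq c_F$, this forces $k_F=m$. The minimum in (\ref{est}) for
the true $h$ is thus at least $m$, and $\widehat r\leq r$.

(ii) Put $y_1=\rho y$ and $y_2=(1-\rho)y$, and fix
$(g_0,h_0)\in\mathcal G\times\mathcal H$. By homogeneity,
$\Gamma(H_{g_0,h_0},y_1,y_2)\geq y_*/y>1$. Proposition~2 and continuity give
rationals $u,\tau>0$ and a number $\delta>0$ such that
$\int\psi_l\,dH_{g_0,h_0}<1-y_l-3\delta$ for $l=1,2$. Let $M$ bound $\psi_1$
and $\psi_2$ on $[0,\infty)$.

For $0<\varepsilon<1/M$, choose rational cosine polynomials $g',h'$ such that
$(g_0,h_0)$ belongs to the open set $\mathcal U$ of pairs $(g,h)$ for which
$g/g'$ and $h/h'$ take values in $((1+\varepsilon)^{-1},1+\varepsilon)$. If
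$\varepsilon$ is small, $\int\psi_l\,dH_{g',h'}<1-y_l-2\delta$. Let $F$ and
$D'$ be the matrices associated with $(g',h',u,\tau)$. Then $F\in\mathcal F_n$
for large $n$.

Let $(g,h)\in\mathcal U$. Write $\Sigma_l$ and $\Sigma_l'$ for the covariances
given by $(g,h)$ and by $(g',h')$, and put $F_1=F/u$ and $F_2=-F$. Since $T_n$
preserves order,
$(1-\varepsilon)\Sigma_l'^{-1}\preceq\Sigma_l^{-1}\preceq
(1+\varepsilon)\Sigma_l'^{-1}$. By (\ref{both}),
$\Sigma_l'^{-1}+F_l\succeq\Sigma_l'^{-1}/M$. It follows that
$\Sigma_l^{-1}+F_l\succeq(1-\varepsilon M)(\Sigma_l'^{-1}+F_l)$, whence
\[
n-c(F_l,\Sigma_l)\leq\frac{1+\varepsilon}{1-\varepsilon M}\,\tr\psi_l(D').
\]
For $\varepsilon$ small and $n$ large, we conclude that
$c(F_l,\Sigma_l)\geq(y_l+\delta)n$ for $l=1,2$, throughout $\mathcal U$.

Cover $\mathcal G\times\mathcal H$ by finitely many such sets. Let $g$ be the
true density. For each $h\in\mathcal H$, the pair $(g,h)$ lies in one of the
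sets, and the corresponding $F$ satisfies $c(-F,\Sigma_2(h))\geq m+n^{3/4}$ for
large $n$. By Proposition~1, $YFY^\top\succ0$ for all of these finitely many
$F$, with probability tending to one uniformly over $\mathcal P_n(r)$. On this
event $\nu(F)\leq m$, so every minimum in (\ref{est}) is at most $m$. Hence
$\widehat r\geq r$, and (i) gives equality.

(iii) Choose $(g,h)$ with $\Gamma(H_{g,h},y_1,y_2)<1$. By Theorem~3(ii), there
are Gaussian subspaces $V_1,V_2$, with dimensions $r+q$ and $m$ and covariances
$\Sigma_1(g)$ and $\Sigma_2(h)$, that contain a common $q$-dimensional subspace
$K$ on an event $E$ with $\PP(E)\to1$. Given $(V_1,V_2)$, draw the generating
Gaussian matrices $Y$ and $Z$ independently, each from its conditional law
given its row space. For $0\leq i\leq q$, let $X^{(i)}$ consist of the first
$r+i$ rows of $Y$ and the first $m-i$ rows of $Z$. Its law belongs to
$\mathcal P_n(r+i)$.

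Let $L_1\subset V_1$ and $L_2\subset V_2$ be the spans of these two groups of
rows. Given $(V_1,V_2)$, they are independent, and $L_l$ is uniformly
distributed in $V_l$ for the inner product $\Sigma_l^{-1}$. They can therefore
be represented as the common kernels of $q-i$ and $i$ independent nondegenerate
Gaussian linear functionals on $V_1$ and $V_2$, respectively. On $E$, the
restrictions of these $q$ functionals to $K$ are almost surely linearly
independent. Hence, for any $x_1\in V_1$ and $x_2\in V_2$, there is $w\in K$
with $x_1-w\in L_1$ and $x_2+w\in L_2$. This shows that $L_1+L_2=V_1+V_2$.

Almost surely on $E$, all the matrices $X^{(i)}$ thus have the same row space,
and an invariant estimator takes the same value on all of them. Consequently,
\[
\sum_{i=0}^q\PP\{\widetilde r(X^{(i)})=r+i\}\leq1+q\,\PP(E^c)=1+o(1).
\]

\head{Proof of Proposition 3.}
The value of $\Gamma$ does not change when $H$ is dilated. By (\ref{d}), we may
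take $H$ to be the law of $\sin^2\theta$, with $\theta$ uniform on $[0,\pi/2]$.
Put $s=\sqrt{u/(1+u)}$. Then $\alpha=s$ and
\[
\beta=\frac{2\sqrt u}{\pi}\int_0^1\frac{dt}{1+u-t^2}
=\frac{2s}{\pi}\log\frac{1+\sqrt{1-s^2}}{s},
\]
so (\ref{quad}) becomes (\ref{white}). At $s=1/2$, the right-hand side of
(\ref{white}) is $\pi^{-2}\log^2(2+\sqrt3)<0.176$. For $0\leq y\leq1/7$, the
left-hand side is at least $1/4-y/2>0.178$. The smaller root therefore exceeds
$1/7$.

\head{Proof of Proposition 4.}
Apply Proposition~2 with $H=H_{g,h}$, $y_1=\rho$, and $y_2=1-\rho$. Since
$\int\psi_1\,dH\leq1$, Jensen's inequality gives $\int\psi_1^{-1}dH\geq1$. The
identity preceding (\ref{both}) then gives $\int(x/\psi_2)\,dH\leq\int x\,dH$.
By the Cauchy--Schwarz inequality,
\[
\Big(\int\sqrt x\,dH\Big)^2\leq\int\psi_2\,dH\int\frac{x}{\psi_2}\,dH
\leq\big(1-(1-\rho)\Gamma\big)\int x\,dH .
\]
As $y_*\leq\Gamma$, this proves (\ref{ceil}). For the law of $\sin^2\theta$,
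the two integrals in (\ref{ceil}) are $2/\pi$ and $1/2$. In the autoregressive
case, (\ref{d}) is a constant multiple of $t^2/(\vartheta^2+t^2)$, where
$t=\tan(\omega/2)$ is standard Cauchy. For this variable, the integrals are
$2\arccos\vartheta/(\pi\sqrt{1-\vartheta^2})$ and $1/(1+\vartheta)$.

\end{document}
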